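\documentclass[12pt]{article}
\usepackage[body={17.5cm, 22.5cm},right=2cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite}

\newcommand{\cR}{{\cal R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\DA}{{\cal D}\!\cdot\! A}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{e_\parallel}
\newcommand{\en}{e_\perp}
\newcommand{\dd}{{\rm d}}

\begin{document}

\begin{center}
{\large\bf The Imaginary Starobinsky Model in Pure Higher Curvature Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\hrule\vspace{0.3cm}
{\small\noindent\textbf{Abstract}\\[0.3cm]
We study inflation driven by the imaginary part of the multiplet $T$ in supergravity with a nilpotent curvature superfield, to all orders in the scalar curvature and in the divergence of the auxiliary vector. If ${\rm Re}\,T$ is frozen, as in earlier versions of the model, no regular correction can lower the tensor-to-scalar ratio below $16/(4N+1)$, which is excluded. We show that curvature terms alone, with no matter coupling, can instead confine the fields to a curved valley. In a one-parameter theory with a closed-form potential, ${\rm Im}\,T$ carries $87$--$98\%$ of the kinetic energy, the orthogonal mode is heavy, and $n_S=0.972$--$0.975$, $r=0.004$--$0.013$. For arbitrary regular corrections, single-field slow roll at a slowly varying angle $\vt$ to the real axis obeys $1-n_S<3r/8+\sqrt{3r}\cos\vt+(8/3)\cos^2\vt$. This bound is optimal, and we give a necessary and sufficient condition for an inflationary history to solve an everywhere regular theory of this class.}
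\vspace{0.3cm}\hrule

\baselineskip=17pt

\section{Introduction}

Measurements of the Cosmic Microwave Background (CMB) now confine the inflationary parameters to a small region. A joint analysis of Planck, ACT, SPT and BICEP/Keck data gives $n_S=0.9682\pm0.0032$ and $r<0.034$ at 95\% C.L. With the DESI data included, one has \cite{data}
\begin{equation}
n_S=0.9728\pm0.0029,\qquad r<0.035. \label{data}
\end{equation}
The shift comes from a mild tension between the data sets and should be taken with some care. If it persists, it disfavours the $(R+R^2)$ model \cite{star}, which gives $n_S\approx0.965$ at $N=55$ e-folds. Corrections of the type $R^3$ can raise the tilt, provided their coefficient has the right sign and is at most of order $10^{-4}$ in units of the scalaron mass \cite{R3,AMN}.

In old-minimal supergravity the scalaron is the real part of a chiral multiplet $T$ \cite{cecotti}, whose imaginary part is an axion dual to the divergence of the auxiliary vector $A_m$ \cite{ADFS}. The imaginary Starobinsky model \cite{FKR1} takes this axion as the inflaton. In the four-derivative theory the proposal fails, because a large ${\rm Im}\,T$ destabilizes ${\rm Re}\,T$, and the known cures bring in matter multiplets \cite{KLVC}. Ferrara, Kehagias and Riotto \cite{FKR2} fixed ${\rm Re}\,T$ by such a matter coupling and added even powers of the curvature, one at a time. They found asymptotic potentials $\chi^{2p}$ with $1<2p\le2$, and left the general sum unsolved. All these monomials are now excluded by the limit on $r$.

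Two questions remain. Can any higher curvature correction make the imaginary model viable? And can it do so in pure supergravity? We answer both in the affirmative, and we determine how close to the imaginary direction the inflaton can be.

We first show that no regular correction helps if ${\rm Re}\,T$ is frozen. We then construct a theory without matter in which ${\rm Re}\,T$ follows the axion along a parabola, and which agrees with Eq.~(\ref{data}). Finally, for a general theory, let $\sin^2\vt$ be the fraction of the kinetic energy carried by ${\rm Im}\,T$. We prove an exact inequality along every homogeneous solution. For single-field slow roll with slowly varying $\vt$ it becomes
\begin{equation}
1-n_S<\frac38\,r+\sqrt{3r}\,\cos\vt+\frac83\cos^2\vt. \label{main}
\end{equation}
We also prove a converse, which shows that Eq.~(\ref{main}) cannot be improved.

Several of our ingredients are known. Higher powers of $R$ were built from the chiral curvature superfield in Refs.~\cite{cecotti,FaKR,FKR2}, and general $F(R)$ actions in Ref.~\cite{AMN}, where the inflaton is real. The freedom to multiply a nilpotent superfield by an arbitrary function is explained in Ref.~\cite{FFKL}. The passage to the Einstein frame is the usual Legendre transformation \cite{whitt,ADFS}. A heavy field that adjusts to the inflaton is known to flatten its potential \cite{flat}. In Einstein--Cartan gravity, mixing $R$ with the divergence of an axial vector is known to deform Starobinsky inflation \cite{HHM}. To our knowledge, the model of section 3, the bound (\ref{main}) and its converse are new.

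In section 2 we derive the dual theory to all orders and treat frozen ${\rm Re}\,T$. Section 3 presents the solvable model, and section 4 the general bound and its converse. Our conclusions are in section 5.

\section{The Imaginary Starobinsky Model to All Orders}

We set the reduced Planck mass to one. As in Refs.~\cite{ADFS,FKR2}, the chiral curvature superfield obeys $\cR^2=0$, so that its only purely bosonic component is the highest one,
\begin{equation}
{\cal F}_\cR=-\frac1{12}R-\frac1{18}A_mA^m+\frac i6\,\DA .
\end{equation}
Up to fermions, the lowest component of ${\cal W}=({\cal D}^2-8\bar\cR)\cR/M^2$ is then
\begin{equation}
w=w_1+iw_2=-\frac{4{\cal F}_\cR}{M^2}=\frac{\hat R-2i\,\DA}{3M^2},\qquad \hat R=R+\frac23A_mA^m .
\end{equation}
The theories we consider are
\begin{equation}
{\cal L}=\Big[-3+\frac{12}{M^2}\,\cR\bar\cR\,g({\cal W},\bar{\cal W})\Big]_D+\Big(\big[\Lambda\cR^2\big]_F+{\rm h.c.}\Big), \label{super}
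\end{equation}
where $\Lambda$ is a chiral Lagrange multiplier and $g$ is any smooth real function, defined around the origin, with $g(0)=1$. There are no matter multiplets. The $(R+R^2)$ theory has $g=1$, and the corrections of Ref.~\cite{FKR2} correspond to $g=g(|w|^2)$.

When the fermions vanish, $\cR\bar\cR$ already contains all four Grassmann coordinates, so only the lowest component of $g$ contributes. The bosonic Lagrangian is therefore
\begin{equation}
e^{-1}{\cal L}=V_0\big[2w_1+\ell(w)\big],\qquad \ell=|w|^2g,\qquad V_0=\frac34M^2. \label{bos}
\end{equation}
For $g=1$ and $A_m=0$ this is $R/2+R^2/12M^2$.

We regard $w$ as a vector in the plane and write $\ell''$ for the Hessian of $\ell$. By the \emph{regular branch} we mean the connected component of the set $\det\ell''\ne0$ that contains the vacuum $w=0$. Since $\ell''(0)$ is positive definite and no eigenvalue can cross zero, $\ell''>0$ on the whole branch. This is the analogue of the condition $F''(R)>0$, and it assumes nothing about the signs of the coefficients in $g$. We always work on this branch.

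There we may replace $\ell(w)$ by $\ell(\hat w)+\nabla\ell(\hat w)\cdot(w-\hat w)$, because the equation of the new field $\hat w$ sets $\hat w=w$. Let us define
\begin{equation}
z=(\tau,b)=\frac12\nabla\ell(\hat w),\qquad u(z)=2z\cdot\hat w-\ell(\hat w),\qquad t=1+\tau. \label{leg}
\end{equation}
The vector $z$ is a good local coordinate, and differentiation gives
\begin{equation}
\nabla u=2\hat w,\qquad u''=4\,(\ell'')^{-1}>0. \label{convex}
\end{equation}
The Lagrangian becomes $\frac t2R+\frac t3A_mA^m-b\,\DA-V_0u$. Eliminating $A_m=-3\partial_mb/2t$ and passing to the metric $t\,g_{mn}$, for $t>0$, we obtain
\begin{equation}
e^{-1}{\cal L}=\frac12R-\frac{L^2}{2t^2}\big[(\partial t)^2+(\partial b)^2\big]-V,\qquad V=\frac{U}{t^2},\qquad U=V_0u,\qquad L^2=\frac32. \label{ein}
\end{equation}
The kinetic term is that of $K=-3\ln(T+\bar T)$ with $T=(t+ib)/2$, so the bosonic sector is free of ghosts. The corrections enter only through the convex function $U$.

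This solves, in parametric form, the general sum of Ref.~\cite{FKR2}. For $\ell=\sum_jc_j|w|^{2j}$, Eq.~(\ref{leg}) reads
\begin{equation}
|z|=\sum_j j\,c_j|w|^{2j-1},\qquad u=\sum_j(2j-1)\,c_j|w|^{2j}.
\end{equation}
If one term dominates, $u\propto|z|^{2j/(2j-1)}$, which gives the fractional powers found there.

The matter coupling of Ref.~\cite{FKR2} replaces $T+\bar T$ in the K\"ahler potential by a function $\Omega(t)$. The potential becomes $U/\Omega^2$, and the kinetic coefficient still depends on $t$ alone. Suppose that $t$ is frozen, by this or any similar mechanism. Then the canonical inflaton $\chi$ is proportional to $b$, and Eq.~(\ref{convex}) gives $V''(\chi)>0$. We use the slow-roll formulae
\begin{equation}
\epsilon=\frac{V'^2}{2V^2},\qquad \eta=\frac{V''}{V},\qquad r=16\epsilon,\qquad 1-n_S=6\epsilon-2\eta. \label{sr}
\end{equation}
The quantity $x=V/V'=(2\epsilon)^{-1/2}$ obeys $x'=1-VV''/V'^2<1$. Counting e-folds from $\epsilon=1$, we have $N=\int x\,\dd\chi>\int x\,\dd x=1/4\epsilon-1/4$. Hence
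\begin{equation}
r>\frac{16}{4N+1}, \label{frozen}
\end{equation}
so that $r>0.066$ for $N\le60$. Frozen ${\rm Re}\,T$ is therefore excluded for every $g$.

From now on we drop the matter coupling and let both fields move. Consider a flat homogeneous solution of (\ref{ein}). Let $\chi$ be the length along its trajectory in field space, increasing towards the past, and let a prime on a function along the trajectory denote $\dd/\dd\chi$. We write
\begin{equation}
z'=\frac tL\,\ep,\qquad \ep=(\cos\vt,\sin\vt),\qquad \en=(-\sin\vt,\cos\vt).
\end{equation}
The geodesic curvature $k$ of the trajectory is given by $Lk=L\vt'-\sin\vt$. The field equations are \cite{multi}
\begin{equation}
\ddot\chi+3H\dot\chi+V'=0,\qquad 3H^2=\frac12\dot\chi^2+V,\qquad t\,\partial_\perp V=-Lk\dot\chi^2, \label{eom}
\end{equation}
where $\partial_\perp=\en\cdot\nabla$. Let $m^2$ be the covariant second derivative of $V$ along the unit normal. For the metric in (\ref{ein}) one has $\Gamma^i_{jl}\,v^jv^l\,\partial_iV=(\partial_tV-2v^t\,v\cdot\nabla V)/t$ for any Euclidean unit vector $v$. It follows that
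\begin{equation}
L^2m^2=\en\cdot U''\en-2V\sin^2\vt+2t\sin\vt\,\partial_\perp V-t\,\partial_tV. \label{mass}
\end{equation}
The entropy mode has squared mass $m^2$, up to terms of order $\epsilon H^2$ and $k^2\dot\chi^2$, and it couples to the curvature perturbation through the turn rate $k\dot\chi$. When $m^2\gtrsim H^2\gg k^2\dot\chi^2$, it decays and Eq.~(\ref{sr}) applies along the trajectory \cite{multi}.

\section{A parity-odd extension of the imaginary Starobinsky model}

By Eq.~(\ref{convex}), the valley $\partial_bV=0$ is the locus $w_2=0$, that is $b=\frac12\partial_2\ell(w_1,0)$. If $g$ is even in $w_2$, this is the real axis. A parity-odd term can bend the valley towards the imaginary direction. Let us take $g=(1-aw_2)^{-1}$ with $a>0$, on the domain $aw_2<1$. The bosonic Lagrangian is
\begin{equation}
e^{-1}{\cal L}=\frac12\hat R+\frac{\hat R^2+4(\DA)^2}{12M^2+8a\,\DA}. \label{model}
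\end{equation}
For $A_m=0$ this is exactly the Starobinsky action. However, the cubic term $-aR^2\,\DA/18M^4$ sources $A_m$ as soon as the curvature changes in time.

The transformation (\ref{leg}) can be done in closed form. In terms of $v=w/(1-aw_2)$ we have $\partial_1\ell=2v_1$ and $\partial_2\ell=2v_2+a|v|^2$. Writing $v_2=\sigma$, we find
\begin{equation}
\tau=v_1,\qquad b=\sigma+\frac a2(\tau^2+\sigma^2),\qquad u=\tau^2+\sigma^2,\qquad w=\frac{(\tau,\sigma)}{\Delta},
\end{equation}
where $\Delta=1+a\sigma=\sqrt{1+2ab-a^2\tau^2}$. The exact potential is thus
\begin{equation}
V=V_0\,\frac{\tau^2+a^{-2}\big(\sqrt{1+2ab-a^2\tau^2}-1\big)^2}{(1+\tau)^2}. \label{pot}
\end{equation}
The Hessian of $u$ is the quadratic form
\begin{equation}
\frac2\Delta\,\dd\tau^2+\frac2{\Delta^3}\,(\dd b-a\tau\,\dd\tau)^2, \label{hess}
\end{equation}
so the whole domain $\Delta>0$ is regular. The valley is the parabola $b=a\tau^2/2$.

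Let us find the trajectory. Since the field metric is conformally flat, slow roll gives $\dd b/\dd\tau=\partial_bV/\partial_\tau V$, with
\begin{equation}
\partial_bV=\frac{2V_0\,\sigma}{\Delta\,t^2},\qquad \partial_\tau V=\frac{2V_0}{\Delta\,t^3}\big(\tau-a\tau^2\sigma-\Delta\sigma^2\big).
\end{equation}
This condition may be rearranged as
\begin{equation}
\sigma=\frac{(\tau-\Delta\sigma^2)\tan\vt}{t+a\tau^2\tan\vt},\qquad \tan\vt=\frac{\dd b}{\dd\tau}=a\tau+\Delta\frac{\dd\sigma}{\dd\tau}. \label{flow}
\end{equation}
For $\tau\gtrsim1$ it can be solved by iteration in the parameter
\begin{equation}
\delta=\frac1{\tau(1+a^2\tau^2)} .
\end{equation}
Indeed, the function $\sigma_0=a\tau/(1+a^2\tau^2)$ obeys
\begin{equation}
a\sigma_0\le\frac1\tau,\qquad \sigma_0^2\le\tau\delta,\qquad \Big|\frac{\dd\sigma_0}{\dd\tau}\Big|\le a\tau\delta,\qquad \Big|\sigma_0\frac{\dd\sigma_0}{\dd\tau}\Big|\le\delta. \label{est}
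\end{equation}
We insert it on the right of Eq.~(\ref{flow}) and use $t+a^2\tau^3=1+1/\delta$. Up to relative corrections of order $\delta$, this gives
\begin{equation}
\sigma=\sigma_0,\qquad \tan\vt=a\tau,\qquad \Delta=\frac t\tau. \label{traj}
\end{equation}
The motion is mostly along ${\rm Im}\,T$ whenever $a\tau>1$.

The logarithmic slope of the potential along the trajectory is
\begin{equation}
\frac{\dd\ln V}{\dd\tau}=\frac{2\,(\tau-\sigma^2+t\sigma\,\dd\sigma/\dd\tau)}{t\,(\tau^2+\sigma^2)}=\frac2{\tau t}\big[1+{\cal O}(\delta)\big],
\end{equation}
again by Eq.~(\ref{est}). To this accuracy the dynamics is that of
\begin{equation}
e^{-1}{\cal L}=\frac12R-\frac34\,\frac{1+a^2\tau^2}{(1+\tau)^2}\,(\partial\tau)^2-V_0\frac{\tau^2}{(1+\tau)^2}. \label{eff}
\end{equation}
The Starobinsky potential survives, while the axion supplies most of the kinetic term. We find
\begin{equation}
\epsilon=\frac4{3\tau^2(1+a^2\tau^2)},\qquad \frac{\dd N}{\dd\tau}=\frac{3\tau(1+a^2\tau^2)}{4(1+\tau)}. \label{eps}
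\end{equation}
The second relation implies $\delta\le3/4N$, so the terms we have dropped are as small as the usual slow-roll corrections.

We must still check that the trajectory is stable. Eqs.~(\ref{hess}) and (\ref{traj}) give
\begin{equation}
\en\cdot U''\en\simeq2V\Big(\Delta\sin^2\vt+\frac1{\Delta\cos^2\vt}\Big).
\end{equation}
The last two terms in Eq.~(\ref{mass}) are of order $V\delta$. Therefore
\begin{equation}
\frac{m^2}{H^2}=\Big[\frac{4\tau}{t\cos^2\vt}+\frac{4\sin^2\vt}\tau\Big]\big[1+{\cal O}(\delta)\big]. \label{m2}
\end{equation}
The closer the motion is to the imaginary direction, the heavier the orthogonal mode becomes.

The curvature of the trajectory is $Lk\simeq\sin\vt\,(t\cos^2\vt/\tau-1)$. Thus $|Lk|\lesssim\sin\vt$ and $k^2\dot\chi^2\lesssim4\epsilon H^2/3$. The centrifugal term in Eq.~(\ref{eom}) displaces the fields by a distance $|k|\dot\chi^2/m^2$, which changes $\sigma$ by a relative amount of order $t\epsilon={\cal O}(\delta)$. The trajectory is therefore a local attractor, and its perturbations are those of a single field.

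From $1-n_S=2\epsilon-\dd\ln\epsilon/\dd N$ we obtain the predictions
\begin{equation}
r=\frac{64}{3\tau^2(1+a^2\tau^2)},\qquad 1-n_S=\frac r8+\frac{8(1+\tau)(1+2a^2\tau^2)}{3\tau^2(1+a^2\tau^2)^2}, \label{pred}
\end{equation}
where $\tau$ is fixed by
\begin{equation}
N=\frac34\Big[(1+a^2)\big(\tau-\ln(1+\tau)\big)+a^2\Big(\frac{\tau^3}3-\frac{\tau^2}2\Big)\Big]_{\tau_e}^{\tau},\qquad \tau_e^2(1+a^2\tau_e^2)=\frac43. \label{N}
\end{equation}
For $\tau\gg1$ and $a\tau\gg1$ these reduce to
\begin{equation}
n_S\approx1-\frac4{3N},\qquad r\approx\frac{64\,a^{2/3}}{3\,(4N)^{4/3}}.
\end{equation}
This is the known tilt of inflation at a fourth-order pole \cite{pole}, which here appears in the variable $1/t$. Evaluating Eqs.~(\ref{m2})--(\ref{N}) at $N=55$ gives
\begin{center}
\begin{tabular}{cccccc}
\toprule
$a$ & $\tau$ & $\sin^2\vt$ & $m^2/H^2$ & $n_S$ & $r$\\
\midrule
0 & 78.1 & 0 & 4 & 0.9650 & 0.0035\\
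0.03 & 47.1 & 0.67 & 12 & 0.9675 & 0.0032\\
0.1 & 25.4 & 0.87 & 29 & 0.9721 & 0.0044\\
0.3 & 13.3 & 0.94 & 63 & 0.9742 & 0.0072\\
1 & 6.34 & 0.98 & 143 & 0.9751 & 0.013\\
\bottomrule
\end{tabular}
\end{center}
Higher orders in slow roll are expected to move $n_S$ by about $10^{-3}$. The last three rows, which span a decade in $a$, lie within one standard deviation of Eq.~(\ref{data}). The row $a=0.03$ fits the CMB data alone. The scalar amplitude $A_s\simeq2.1\times10^{-9}$ fixes $M^2=2\pi^2A_s\,r\,t^2/\tau^2$, so that $M\simeq(1\text{--}3)\times10^{-5}$.

The field space has an edge at $\Delta=0$. Its distance from the trajectory is about $L\Delta^2\cos\vt/2at$, which exceeds $10^{-2}$ in the table and is thus much larger than $H$. On the edge $\sigma=-1/a$ and $V\ge V_0/(1+a^2)$. Below this value the sublevel sets of $V$ are compact, and the only critical point is $\tau=b=0$. Since the energy density decreases, every expanding solution that falls below this value ends in the Minkowski vacuum. For $a\le1$ the threshold is at least $V_0/2$, while the energy density at the end of inflation is about $3V(\tau_e)/2\lesssim0.43\,V_0$. Inflation therefore ends in the vacuum.

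The model is also less sensitive than the real one to a parity-even cubic term. Let $g=(1-a_1w_1-aw_2)^{-1}$, which contains $R^3$. At fixed $z$, the first-order change of $u$ is minus that of $\ell$, namely $-a_1w_1u$. Thus $\ln V$ changes by $-a_1\tau^2/t$, and its slope by a relative amount $|a_1|\tau t/2$. The Starobinsky model needs $|a_1|\ll3\times10^{-4}$, whereas for $a=1$ it is enough that $|a_1|\ll4\times10^{-2}$. The tuning is not removed, but it is relaxed by two orders of magnitude, because inflation takes place at a much lower value of $R/M^2$.

\section{General $F(R,\DA)$ extension of the imaginary Starobinsky model}

We now return to an arbitrary $g$. The last of Eqs.~(\ref{eom}) fixes the normal derivative of $V$. Hence the full gradient of $U=t^2V$ on a solution is determined by the history itself, $\nabla U=G$, where
\begin{equation}
G=t\Big[(2V\cos\vt+LV')\,\ep-(2V\sin\vt+Lk\dot\chi^2)\,\en\Big]. \label{G}
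\end{equation}
Differentiating along the trajectory gives $\ep\cdot U''\ep=(L/t)\,\ep\cdot G'$. We evaluate the right-hand side with $Lt'=t\cos\vt$, $\ep'=\vt'\en$ and $\en'=-\vt'\ep$. The terms in $V\vt'\sin\vt$ cancel, and Eq.~(\ref{convex}) gives
\begin{equation}
\cC\equiv L^2V''+3L\cos\vt\,V'+2\cos^2\vt\,V+L\vt'(L\vt'-\sin\vt)\,\dot\chi^2>0. \label{exact}
\end{equation}
This inequality is exact. It holds on the regular branch of every theory (\ref{super}), wherever $\dot\chi\ne0$. As a check, the Starobinsky potential with $\vt=0$ gives $\cC=2V_0=\partial_t^2U$.

In single-field slow roll, Eq.~(\ref{sr}) gives
\begin{equation}
\frac{LV'}V=\frac{\sqrt{3r}}4,\qquad \frac{L^2V''}V=\frac{9r}{32}-\frac34(1-n_S).
\end{equation}
With $\nu=\dot\vt/H$, Eq.~(\ref{exact}) then becomes
\begin{equation}
1-n_S<\frac38r+\sqrt{3r}\cos\vt+\frac83\cos^2\vt+\frac23\nu^2+\frac{\sqrt{3r}}9\,\nu\sin\vt .
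\end{equation}
The last two terms vanish for constant $\vt$. They are of higher order if $\nu={\cal O}(1/N)$, as in section 3. Dropping them, we arrive at Eq.~(\ref{main}).

For $\vt=\pi/2$ the bound is just $V''>0$. For $\cos\vt\ge0$, which means that ${\rm Re}\,T$ does not grow during inflation, the central value of $n_S$ and the limit on $r$ in Eq.~(\ref{data}) require $\cos\vt>0.034$. The axion can thus carry at most about $99.9\%$ of the kinetic energy, and at most $99\%$ if $r$ is negligible.

In the same approximation we can integrate the bound. Suppose that $|\cos\vt|\le c$ during the last $N$ e-folds, and let $q=LV'/V=\sqrt{3\epsilon}$. Eq.~(\ref{exact}) gives $Lq'>-(q+c)(q+2c)$. Since $\dd N=L\,\dd\chi/q$, this is the same as
\begin{equation}
\frac{\dd}{\dd N}\ln\Big[1-\frac{c^2}{(q+c)^2}\Big]>-\frac43c^2 .
\end{equation}
Integrating from $q=\sqrt3$, we obtain
\begin{equation}
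r>\frac{16c^2}3\Big[\big(1-\Phi\,e^{-4c^2N/3}\big)^{-1/2}-1\Big]^2,\qquad \Phi=1-\frac{c^2}{(\sqrt3+c)^2}. \label{int}
\end{equation}
The limit $c\to0$ is Eq.~(\ref{frozen}). For $c=0.03$ and $N\le60$ one still has $r>0.037$.

Let us turn to the converse. By a \emph{history} we mean a smooth simple compact arc $z(\chi)$ with $t>0$ and $z\ne0$, together with smooth functions $V$, $H$ and $\dot\chi<0$ on it that solve the first two of Eqs.~(\ref{eom}). It defines $U=t^2V$, $G$ and $\cC$ on the arc, and Eq.~(\ref{G}) implies $\dd U/\dd\chi=G\cdot z'$. Let $S$ be the union of the arc and the vacuum $z=0$, where we set $U=0$ and $G=0$. We will prove the following statement.

\medskip\noindent
\emph{A history is an exact solution of a theory (\ref{super}) with $\ell''>0$ on the whole plane if and only if $\cC>0$ on the arc and}
\begin{equation}
U(x)>U(y)+G(y)\cdot(x-y)\qquad\text{\emph{for all $x\ne y$ in $S$.}} \label{two}
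\end{equation}
\emph{In that case $g$ can be chosen to make $m^2/H^2$ arbitrarily large along the arc.}
\medskip

We have already shown that $\cC>0$ is necessary. By Eq.~(\ref{leg}), the difference of the two sides of (\ref{two}) equals
\[
V_0\big[\ell(w_y)-\ell(w_x)-\nabla\ell(w_x)\cdot(w_y-w_x)\big],
\]
which is positive because $\ell$ is strictly convex. So (\ref{two}) is necessary as well.

For sufficiency we first construct $U$ near $S$. We prolong the data slightly beyond the ends of the arc, keeping $\dd U/\dd\chi=G\cdot z'$, and define
\begin{equation}
U_1\big(z(\chi)+h\,\en\big)=U(\chi)+h\,G\cdot\en+\frac12\mu h^2
\end{equation}
for small $h$. Near the origin we set $U_1=V_0|z|^2$. On the arc $\nabla U_1=G$. Hence $U_1''\ep=(L/t)G'$ does not depend on $\mu$, and
\begin{equation}
\ep\cdot U_1''\ep=\cC>0,\qquad \en\cdot U_1''\en=\mu .
\end{equation}
For all sufficiently large $\mu$, the Hessian of $U_1$ is therefore positive definite on $S$. We fix such a $\mu$.

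Next we extend $U_1$ to the plane, by a gluing method familiar from convex geometry \cite{convex}. There are a compact neighbourhood $B$ of $S$ and a number $\kappa>0$ such that
\begin{equation}
U_1(x)\ge P_y(x)\equiv U_1(y)+\nabla U_1(y)\cdot(x-y)+\kappa|x-y|^2\qquad\text{for all }x,y\in B. \label{P}
\end{equation}
To see this, choose $d>0$ so that $U_1''$ is uniformly positive within a distance $2d$ of $S$, and take $B$ within a distance $d$ of $S$. For $|x-y|\le d$, Eq.~(\ref{P}) follows from Taylor's formula. For pairs in $S$ with $|x-y|\ge d/2$, the gap in (\ref{two}) has a positive minimum. By continuity, a positive gap persists for all pairs in $B$ with $|x-y|\ge d$, once $B$ is thin enough.

The function $E(x)=\max_{y\in B}P_y(x)$ is defined on the whole plane and equals $U_1$ on $B$. Moreover $E-\kappa|x|^2$ is convex, being a maximum of affine functions. Let $\tilde E$ be the convolution of $E$ with a narrow nonnegative mollifier, so that $\tilde E''\ge2\kappa$. Let $\psi$ be a smooth function equal to one near $S$ and supported in the interior of $B$, and put
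\begin{equation}
U=\tilde E+\psi\,(U_1-\tilde E).
\end{equation}
On the support of $\psi$, $\tilde E$ converges to $U_1$ with two derivatives as the mollifier shrinks. For a narrow enough mollifier, $U$ is then smooth, equal to $U_1$ near $S$, and obeys $U''\ge\kappa$ everywhere.

It follows that $\nabla U$ is a diffeomorphism of the plane. Inverting Eq.~(\ref{leg}) gives a smooth function $\ell$ with $\ell''>0$, which equals $|w|^2$ near the origin. Thus $g=\ell/|w|^2$ is smooth and $g(0)=1$. In this theory $V$ and $\nabla V$ take the prescribed values on the arc, so all three Eqs.~(\ref{eom}) hold. Finally, Eq.~(\ref{mass}) gives $m^2=\mu/L^2$ plus terms independent of $\mu$. This completes the proof.

On any disk, $g$ can be approximated by polynomials together with any finite number of its derivatives. Since solutions depend continuously on the equations, finitely many curvature terms already reproduce the history to any given accuracy.

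We can now show that the bounds are optimal. Take a straight ray $z=s\,\ep$ with $\cos\vt=c\ge0$, so that $t=1+cs$. Then $\cC=\dd^2U/\dd s^2$, and (\ref{two}) involves only the tangential component of $G$. Both conditions hold for every function $U(s)$ with positive second derivative and with $U=\dd U/\dd s=0$ at $s=0$.

Given $n_S$, $r$ and $\vt$ that satisfy Eq.~(\ref{main}), the ratios $V'/V$ and $V''/V$ at a point $s_*$ of the ray are fixed, with $\cC>0$. A function $U(s)$ of the above kind with these data exists provided $s\,\dd U/\dd s>U$ at $s_*$. Since $\dd U/\dd s=tV(2c+q)$, this condition reads $s_*(c+q)>1$, and it holds for $s_*$ large enough. At leading order in slow roll, every triple with $\cos\vt\ge0$ allowed by Eq.~(\ref{main}) is therefore realized, with a heavy orthogonal mode.

Similarly, equality in Eq.~(\ref{int}) is approached as $U(s)$ tends to a linear function $\propto s-s_0$, with $s_0>0$, over the inflationary range. The case $c=0$ shows that Eq.~(\ref{frozen}) is optimal too. It also shows that the quadratic and fractional-power inflationary histories of Refs.~\cite{FKR1,FKR2} exist in pure supergravity, with no matter coupling.

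\section{Conclusions}

Higher curvature corrections in supergravity with $\cR^2=0$ act on the scalar potential through a single convex function. With ${\rm Re}\,T$ frozen, convexity excludes the imaginary Starobinsky model to all orders. If ${\rm Re}\,T$ is allowed to follow the axion, the corrections can stabilize the trajectory and flatten the potential at the same time. The theory (\ref{model}) does both with one new parameter and no matter, and it agrees with current data. For a general regular theory, Eq.~(\ref{main}) is the optimal limit on how imaginary a slowly turning inflaton can be. Eqs.~(\ref{exact}) and (\ref{two}) characterize the histories of all everywhere regular theories.

Our analysis is classical and concerns the bosonic sector. The function $g$ is chosen rather than derived from a microscopic theory, and parity-even corrections must still be small. As in Refs.~\cite{ADFS,FKR2}, the nilpotent description degenerates at the vacuum, where $w=0$. A study of reheating, which would fix $N$, requires going beyond it.

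\end{document}
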